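\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\rC}{{\mathrm C}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\triv}{{\mathrm{triv}}}
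\newcommand{\naive}{{\mathrm{naive}}}
\newcommand{\uchi}{{\underline\chi}}
\newcommand{\actsfromleft}{\curvearrowright}
\newcommand{\actsfromright}{\curvearrowleft}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Burnside classes of toric varieties]{A closed formula for the equivariant Burnside class of a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the equivariant Burnside class, valid on every smooth model. For actions on a torus without translations it requires no compactification, and involves only subgroups generated by elements of orders $2$, $3$, $4$, $6$. We also determine the linearizable subgroups of $\GL_3(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $G$ be a finite group acting generically freely on a smooth projective variety $X$ of dimension $n$, over an algebraically closed field $k$ of characteristic zero. Kresch and Tschinkel \cite{BnG} attached to such an action an equivariant birational invariant
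\[ [X\actsfromright G]\in \Burn_n(G). \]
It is defined on special models, on which, in particular, all stabilizers are abelian. The difficulty in computing it lies in the blow-ups that lead to such a model.

For linear actions there is a recursive algorithm \cite{KT-vector}, based on De Concini--Procesi models \cite{DP} and implemented in \cite{TYZ}. For actions on an algebraic torus $T=\G_m^n$ the corresponding result is \cite[Thm.~5.3]{KT-toric}. There, one subdivides a fan until it is compatible with the subtori fixed by subgroups, blows up torsion translates of these subtori, and runs a recursion over chains of subgroups, in auxiliary indexed Burnside groups. The recent survey \cite{KT-survey} also works on special models, and discusses in its Section~10 the obstacles to doing without them. We are not aware of an earlier closed formula, in the linear or in the toric case.

\medskip
\noindent
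{\bf Problem:} {\it Can the class of a toric action be read off from $T$ itself?}
\medskip

Our main results are:
\begin{itemize}
\item A closed formula for $[X\actsfromright G]$ on an \emph{arbitrary} smooth model, with arbitrary stabilizers (Theorem~\ref{thm.flags}). It covers all linear and projective linear actions (Corollary~\ref{cor.linear}).
\item A closed formula for every finite group of automorphisms of the variety $T$ (Theorem~\ref{thm.main}), which replaces the recursion of \cite{KT-toric}. If $G$ contains no nontrivial translation, the boundary contributes nothing, and
\begin{equation}
\label{eqn.intro}
[X\actsfromright G]=\sum_{[A,\uchi,F]}\Big(A,\,Y\actsfromleft k\big(F\times \textstyle\prod_{\chi\ne 0}\bP(V_\chi)\big),\,\beta(\uchi)\Big).
\end{equation}
Here $A\subseteq G$ has order $3$ or is a product of cyclic groups of orders $2$, $4$, $6$; the $V_\chi$ are its isotypic subspaces in the Lie algebra of $T$; $F$ is a component of $T^A$; and $\beta(\uchi)$ is an explicit list of characters. The notation is explained in Section~\ref{sec.class}.
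\item For actions without translations, the symbols with nontrivial stabilizer add up to zero if $|G|$ is odd or if $G$ fixes a nonzero cocharacter (Corollary~\ref{cor.vanish}).
\item Of the $73$ conjugacy classes of finite subgroups of $\GL_3(\Z)$, exactly $57$ act linearizably on $\G_m^3$ (Theorem~\ref{thm.dim3}). Stable linearizability was settled in \cite{TZ}, building on \cite{kun}. Exactly one class is stably linearizable without being linearizable, and \eqref{eqn.intro} detects it.
\end{itemize}
When $G$ contains translations, the boundary does contribute. In that case we obtain a formula without an invariant fan only for $|G|\cdot[X\actsfromright G]$ (Proposition~\ref{prop.nofan}); our formula for the class itself uses such a fan.

The orderings of eigenspaces in Theorem~\ref{thm.flags} are related to the flags that describe points of De Concini--Procesi models \cite{FK}, \cite{KT-vector}. That products of projective spaces account for the function fields in linear classes was noted in \cite[Cor.~6.1]{TYZ}. Blow-ups transverse to a given divisor are used in the divisorialification algorithm of Bergh \cite{bergh}; we need them only locally.

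\section{Toric varieties: generalities}
\label{sec.gen}

Groups act on the right. We write $\sim_G$ for equivariant birationality. An action is \emph{linearizable} if it is birational to $\bP(W)$ for a linear representation $W$. We use the no-name lemma: an equivariant vector bundle on a variety with generically free action is equivariantly trivial over a dense invariant open subset.

\subsection{Actions and fans}
Let $M$ and $N$ be the lattices of characters and cocharacters of $T=\G_m^n$, and put $V:=N\otimes k$. The automorphism group of the variety $T$ is
\[ \Aut(T)=T(k)\rtimes \GL(M). \]
For a finite subgroup $G\subset \Aut(T)$, let $G_T:=G\cap T(k)$ be its group of translations; this is the kernel of the action on $N$. This setting includes that of \cite{KT-toric}, where $G$ acts on a diagonalizable group and one considers the effective action on each component.

We call a fan $\Sigma$ in $N_\R$ \emph{adapted} if it is $G$-invariant, the toric variety $X_\Sigma$ is smooth and quasi-projective, and no cone has two rays in the same $G$-orbit. Complete adapted fans exist: take the barycentric subdivision of a smooth projective invariant fan \cite{CTHS}. For adapted $\Sigma$, the $G$-orbit of each boundary divisor is smooth, and the stabilizer $G_\sigma$ of a cone $\sigma$ fixes $\sigma$ pointwise. We write $O_\sigma$ for the torus orbit attached to $\sigma$.

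\subsection{Fixed loci}
\label{sect.fixed}
For abelian $A\subseteq G$, let $V_\chi\subseteq V$ be the isotypic subspace for $\chi\in A^\vee$, and put
\[ S(A):=\{\chi\ne 0\mid V_\chi\ne 0\},\qquad P_A:=\prod_{\chi\in S(A)}\bP(V_\chi). \]
Since $V$ is defined over $\Q$, the set $S(A)$ is stable under multiplication by integers prime to $|A|$. It generates the group of characters trivial on $A\cap G_T$.

Suppose that $A$ fixes a smooth cone $\sigma$ pointwise. The tangent bundle of $O_\sigma$ is canonically trivial, with fiber $V/k\sigma$. Hence the normal bundle in $O_\sigma$ of a component $F$ of $O_\sigma^A$ is
\[ F\times \bigoplus_{\chi\in S(A)}V_\chi, \]
equivariantly for the stabilizer of $F$ in the centralizer of $A$. For a ray $\rho$ of $\sigma$ we let $\lambda_\rho\in A^\vee$ be the character, along $F$, of the normal bundle of the corresponding boundary divisor. The components of $T^A$, when it is nonempty, form a torsor under $\rH^1(A,N)$.

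\begin{lemm}
\label{lem.split}
If $G_T=1$ and $N^G\ne 0$, then $T\sim_G T'\times \G_m$, where $T'$ is a torus on which $G$ acts faithfully and without translations, and the action on $\G_m$ is trivial.
\end{lemm}

\begin{proof}
A primitive $v\in N^G$ gives an equivariant $\G_m$-torsor $T\to T':=T/v(\G_m)$. An element of finite order that fixes $v$ and acts trivially on $N/\Z v$ acts trivially on $N$. So $G$ acts faithfully on $N/\Z v$, and the no-name lemma applies.
\end{proof}

\section{Equivariant Burnside group}
\label{sec.burn}

\subsection{Symbols}
We use the presentation of \cite[\S2]{KT-vector}. The group $\Burn_n(G)$ is generated by symbols $(H,Y\actsfromleft K,\beta)$, where
\begin{itemize}
\item $H$ is abelian and $Y=\widetilde Y/H$, with $H\subseteq \widetilde Y\subseteq Z_G(H)$;
\item $K/k$ is a finitely generated field with faithful $Y$-action, such that every character of $H$ lifts to $\rH^1(\widetilde Y,K^\times)$;
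\item $\beta$ is a sequence of $n-\operatorname{trdeg}K$ characters, the \emph{weights}, that generates $H^\vee$.
\end{itemize}
A symbol with a zero weight is zero. Symbols are invariant under conjugation and under reordering of $\beta$. When $H$, $Y$, $K$ are understood, we write $[\beta]$ for the symbol. For $w\in H^\vee$ we put
\[ [\gamma]_w:=\big(\ker w,\ \widetilde Y/\ker w\actsfromleft K(z),\ \gamma|_{\ker w}\big), \]
where $\widetilde Y$ acts on $z$ through a cocycle lifting $w$. Thus $[\gamma]_w=[\gamma]_{-w}$, and in $[\gamma]_0$ the action on $z$ is trivial. The remaining relations are $[v,-v,\gamma]=0$ and
\begin{equation}
\tag{\textbf{B}}
[v,w,\gamma]=[v,w-v,\gamma]+[v-w,w,\gamma]+[w,\gamma]_{v-w}.
\end{equation}
With our conventions, \textbf{(B)} also holds when $v=w$ and when some weight is zero. By \cite[Prop.~4.7(i)]{BnG}:

\medskip
\noindent
\textbf{(V)} $[\beta]=0$ if a nonempty subsequence of $\beta$ has sum zero.
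\medskip

A symbol with exactly one weight is \emph{incompressible} if it does not occur as the last term of \textbf{(B)}. Conjugacy classes of such symbols freely generate a direct summand of $\Burn_n(G)$, so each has a well-defined coefficient in any class \cite[Prop.~3.4]{KT-vector}.

\subsection{Classes}
\label{sect.classes}
Let $U$ be a smooth quasi-projective variety of dimension $n$ with generically free $G$-action. Points of $U$ are scheme-theoretic. The \emph{inertia group} $H_x$ of $x\in U$ is the subgroup of the stabilizer $G_x$ that acts trivially on $k(x)$. It acts faithfully on the normal space at $x$.

We call $U$ \emph{divisorial} if there are finitely many $G$-linearized line bundles such that the stabilizer of every closed point acts faithfully on the sum of their fibers. This is Assumption~2 of \cite{BnG}; see \cite[Rem.~3.2]{BnG}. For divisorial $U$ one puts
\begin{equation}
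\label{eqn.naive}
[U\actsfromright G]^{\naive}:=\sum_{[x]}\big(H_x,\ G_x/H_x\actsfromleft k(x),\ \text{normal weights at }x\big),
\end{equation}
a sum over orbits of points, with finitely many nonzero terms. We use two facts:
\begin{itemize}
\item Every $U$ becomes divisorial after a sequence of equivariant smooth blow-ups \cite[Prop.~3.3]{BnG}.
\item The class \eqref{eqn.naive} is invariant under equivariant projective birational morphisms of divisorial varieties \cite[\S5]{BnG}, \cite[\S5]{KT-vector}.
\end{itemize}
So we may define $[U\actsfromright G]^{\naive}$ for every $U$, by means of any divisorial $U'$ that is projective and birational over $U$. For projective $U$ this is $[U\actsfromright G]$.

\subsection{Vanishing of symbols}

\begin{lemm}
\label{lem.shear}
Suppose that $\gamma=(w_1,\dots,w_r)$ generates $H^\vee$.
\begin{itemize}
\item[(i)] For all $w\in H^\vee$ we have $[w,\gamma]+[-w,\gamma]+[\gamma]_w=[\gamma]_0$.
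\item[(ii)] If $w$ is the sum of a nonempty subsequence of $\gamma$, then $[w,\gamma]=[\gamma]_0$.
\item[(iii)] If $\sum n_jw_j=0$ with $n_j\in\{0,1,2\}$, not all zero, then $[\gamma]_0=0$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $q(w)$ be the left side of (i). Write $\gamma=(v,\gamma')$, where $v$ is any of its entries. By \textbf{(B)},
\begin{align*}
[w+v,\gamma]&=[w+v,-w,\gamma']+[w,\gamma]+[\gamma]_w,\\
[-w,\gamma]&=[-w,w+v,\gamma']+[-w-v,\gamma]+[\gamma]_{w+v}.
\end{align*}
Subtracting, we get $q(w+v)=q(w)$. So $q$ is constant, equal to $q(0)=[\gamma]_0$. In (ii), both $[-w,\gamma]$ and $[\gamma]_w$ vanish by \textbf{(V)}. In (iii), if no $n_j$ equals $2$, we apply \textbf{(V)}. Otherwise put $w:=\sum_{n_j=2}w_j$. Then $[\gamma]_0=[w,\gamma]$ by (ii), and $w+\sum_{n_j\ge 1}w_j=0$.
\end{proof}

\begin{lemm}
\label{lem.dependent}
Let $s\ge 2$, let $m_1,\dots,m_s\in\{2,4,6\}$, and let
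\[ \phi\colon B:=\Z/m_1\oplus\dots\oplus\Z/m_s\to H^\vee \]
be a homomorphism, sending the standard generators to $\chi_1,\dots,\chi_s$. Put $\chi_0:=0$ and $b_i:=\chi_i-\chi_{i-1}$. For $m_i>2$, let $e_i$ be $2\chi_i$ or $-2\chi_i$. If $\phi$ is not injective, or if an entry of $\gamma$ lies in $\phi(B)$, then
\[ [b_1,\dots,b_s,(e_i)_{m_i>2},\gamma]=0. \]
\end{lemm}

\begin{proof}
We use induction on the number of $i$ with $m_i=6$, and we may assume that all $e_i\ne 0$.

We first show that, for $m_j=6$, replacing $e_j$ by $-e_j$ only changes the sign of the symbol. Let $\beta'$ be the sequence of weights with $e_j$ removed; it still generates $H^\vee$. By Lemma~\ref{lem.shear}(i) it suffices to see that $[\beta']_0$ and $[\beta']_{e_j}$ vanish. Choose $i\ne j$. We have
\[ 2(b_1+\dots+b_i)+\nu e_i=0 \]
for some $\nu\in\{1,2\}$, the last term being omitted if $m_i=2$. So $[\beta']_0=0$ by Lemma~\ref{lem.shear}(iii). The symbol $[\beta']_{e_j}$ has the shape considered in the lemma, with $m_j$ replaced by $2$. The hypothesis persists: since $e_j\ne 0$, the kernel of $\phi$ meets the subgroup of order $3$ of $\Z/m_j$ trivially. So $[\beta']_{e_j}=0$ by induction.

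Now let $\delta_1,\dots,\delta_s$ be the generators of $B$, and $\delta_0:=0$. The elements $\delta_i-\delta_{i-1}$ form a basis of $B/2B$. So every $c\in B$ can be written as
\[ c=\sum_i\alpha_i(\delta_i-\delta_{i-1})+\sum_{m_i>2}2\eta_i\delta_i, \]
with $\alpha_i\in\{0,1\}$, with $\eta_i\in\{0,1\}$ for $m_i=4$, and with $\eta_i\in\{0,\pm1\}$ for $m_i=6$. After sign changes as above, $\phi(c)$ is therefore the sum of a subsequence of the $b_i$ and $e_i$, nonempty if $c\ne 0$. Take for $c$ a nonzero element of $\ker\phi$, or an element such that $-\phi(c)$ is an entry of $\gamma$, and apply \textbf{(V)}.
\end{proof}

\section{Fixed loci and flags}
\label{sec.flags}

Let $U$ be as in \S\ref{sect.classes}. Let $D_1,\dots,D_\ell$ be smooth $G$-invariant divisors that meet transversally; they may be reducible, and $\ell=0$ is allowed. For $I\subseteq\{1,\dots,\ell\}$, let $D_I^\circ$ be the locus of points lying on $D_i$ exactly for $i\in I$.

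Let $A\subseteq G$ be abelian and let $F$ be a component of $(D_I^\circ)^A$. The normal bundle of $F$ in $D_I^\circ$ is a sum of isotypic subbundles $\cN_\chi$, with $\chi\ne 0$. We introduce:
\begin{itemize}
\item the fiber product $P_F$, over $F$, of the projective bundles $\bP(\cN_\chi)$;
\item the stabilizer $\widetilde Y$ of $F$ in $Z_G(A)$, and $Y:=\widetilde Y/A$, which acts on $P_F$;
\item for $i\in I$, the character $\lambda_i$ of $A$ on $\cO(D_i)|_F$.
\end{itemize}
A \emph{flag} consists of $I$, $A$, $F$ as above, such that $Y$ acts faithfully on $P_F$, and an ordering $\chi_1,\dots,\chi_t$ of the distinct characters occurring in the normal bundle. Its symbol is
\begin{equation}
\label{eqn.flagsymbol}
\big(A,\ Y\actsfromleft k(P_F),\ ((\lambda_i)_{i\in I},\ \chi_1,\ \chi_2-\chi_1,\ \dots,\ \chi_t-\chi_{t-1})\big).
\end{equation}
This is a valid symbol: the $\lambda_i$ and $\chi_j$ generate $A^\vee$, and they come from $\widetilde Y$-linearized line bundles on $P_F$.

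\begin{theo}
\label{thm.flags}
The class $[U\actsfromright G]^{\naive}$ is the sum of the symbols \eqref{eqn.flagsymbol} over the $G$-orbits of flags.
\end{theo}

\begin{lemm}
\label{lem.center}
Let $x\in D_I^\circ$ have codimension $c\ge 1$ in $D_I^\circ$. After replacing $U$ by an invariant neighborhood of $x$, there is a smooth invariant closed subscheme $W\subset U$ of codimension $c$, transverse to $D_I^\circ$, which meets $D_I^\circ$ in the closure of the orbit of $x$.
\end{lemm}

\begin{proof}
Let $R$ be the semilocal ring of the orbit of $x$, with radical $\fr$, and put $\bar R:=R/\fr$. All modules below carry a semilinear $G$-action, and all maps are equivariant. By averaging over $G$, a map from a projective module lifts through any surjection. In particular, exact sequences of $\bar R$-modules split. Write
\[ \fr/\fr^2=C\oplus \bigoplus_{i\in I}\cO(-D_i)\otimes \bar R, \]
with $C$ of rank $c$. We have $\Omega_R\otimes \bar R\cong \fr/\fr^2\oplus \Omega_{\bar R}$. The differentials of a transcendence basis of the field $\bar R^G$ give $\Omega_{\bar R}\cong \bar R^d$. Hence
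\[ \Omega_R\otimes \bar R\cong C\oplus (E_0\otimes \bar R),\qquad E_0:=R^d\oplus\bigoplus_{i\in I}\cO(-D_i). \]
Lift the inclusion of the second summand to $E_0\to \Omega_R$. The cokernel $E$ is projective, with $E\otimes \bar R\cong C$. Lift $E\to C\subset \fr/\fr^2$ to $E\to \fr$. The image is an invariant ideal. At each point of the orbit it has $c$ generators which, together with equations of the $D_i$, $i\in I$, form a regular system of parameters. It defines $W$ in a neighborhood of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.flags}]
Choose an equivariant projective birational morphism $\pi\colon U'\to U$ with $U'$ divisorial. For $x\in U$, let $\mathrm c_x(U)$ be the part of the sum \eqref{eqn.naive} for $U'$ that comes from points over the orbit of $x$. Let $Z$ be the closure of this orbit. As only finitely many points contribute, we have
\[ \mathrm c_x(U)=[\pi^{-1}(U_0)\actsfromright G]^{\naive}-[\pi^{-1}(U_0\setminus Z)\actsfromright G]^{\naive} \]
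for all sufficiently small invariant neighborhoods $U_0$ of $x$. So $\mathrm c_x(U)$ is independent of $U'$, and depends only on an invariant neighborhood of $x$. Moreover, for any equivariant smooth blow-up $\widetilde U\to U$,
\begin{equation}
\label{eqn.push}
\mathrm c_x(U)=\sum_{[x']}\mathrm c_{x'}(\widetilde U),
\end{equation}
the sum over $G_x$-orbits of points $x'$ over $x$.

It suffices to prove that $\mathrm c_x(U)$ is the sum of the symbols \eqref{eqn.flagsymbol} over the $G_x$-orbits of flags for which $x$ is the generic point of $F$. Let $x\in D_I^\circ$; we remove the $D_i$ with $i\notin I$. We use induction on the codimension $c$ of $x$ in $D_I^\circ$, for all $U$ and all systems of divisors at once.

Let $c=0$. Then $H_x$ acts faithfully on the sum of the fibers of the $\cO(D_i)$, $i\in I$. The locus where a stabilizer fails to act faithfully on this sum is closed and invariant, so $U$ is divisorial near $x$. Therefore
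\[ \mathrm c_x(U)=\big(H_x,\ G_x/H_x\actsfromleft k(x),\ (\lambda_i)_{i\in I}\big). \]
As $H_x$ is central in $G_x$, there is exactly one flag at $x$, with $A=H_x$ and $t=0$, and this is its symbol.

Let $c\ge 1$, and let $\cN$ be the normal space of $x$ in $D_I^\circ$, a vector space over $k(x)$. Let $\widetilde U$ be the blow-up along $W$ from Lemma~\ref{lem.center}. We equip it with the preimages of the $D_i$ and the exceptional divisor. The intersection $D'$ of all these divisors is a projective bundle over $W\cap D_I^\circ$, and the fiber of $\widetilde U$ over $x$ is $\bP(\cN)\subset D'$. Points of this fiber have codimension less than $c$ in $D'$. So the induction hypothesis applies to each term of \eqref{eqn.push}.

Consider a component $F'$ of the fixed locus in $D'$ of an abelian group $A$, whose generic point lies over $x$. To give $(A,F')$ is to give an abelian subgroup $A\subseteq H_x$ and a character $\chi_1$ occurring in $\cN$; the generic point of $F'$ is then that of $\bP(\cN_{\chi_1})$. The exceptional divisor has normal character $\chi_1$ along $F'$. The normal bundle of $F'$ in $D'$ has, generically, the isotypic components
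\[ \cN_\chi\otimes \cO(1),\qquad \chi\ne \chi_1, \]
with characters $\chi-\chi_1$. An ordering of these amounts to an ordering $\chi_1,\dots,\chi_t$ of all characters occurring in $\cN$, and the resulting weights are
\[ (\lambda_i)_{i\in I},\ \chi_1,\ \chi_2-\chi_1,\ \dots,\ \chi_t-\chi_{t-1}. \]
If some $\chi_j$ is zero, the symbol vanishes by \textbf{(V)}. Otherwise $x$ is the generic point of a component $F$ of $(D_I^\circ)^A$. Then $F$ and $F'$ have the same stabilizer in $Z_G(A)$, and $P_{F'}$ is equivariantly birational to $P_F$. So the remaining flags over $x$ correspond to the flags at $x$, bijectively, $G_x$-equivariantly, and with the same symbols.
\end{proof}

\begin{coro}
\label{cor.linear}
For a finite subgroup $G\subset \PGL(W)$,
\[ [\bP(W)\actsfromright G]=\sum \Big(A,\ Y\actsfromleft k\big(\textstyle\prod_{i=0}^t\bP(W_i)\big),\ (\chi_1-\chi_0,\dots,\chi_t-\chi_{t-1})\Big). \]
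The sum is over $G$-orbits of ordered decompositions $W=W_0\oplus\dots\oplus W_t$ such that the $W_i$ are the distinct eigenspaces of the group $A\subseteq G$ of elements acting trivially on all $\bP(W_i)$. Here $\chi_i-\chi_j$ is the character of $A$ on $\Hom(W_j,W_i)$, and $Y$ is the common stabilizer of the $W_i$, modulo $A$.
\end{coro}

\begin{proof}
Take $\ell=0$. An abelian subgroup with a fixed point lifts to $\GL(W)$. A component of its fixed locus is $\bP(W_0)$ for an eigenspace $W_0$, with normal bundle $\bigoplus_{i\ge 1}W_i\otimes \cO(1)$.
\end{proof}

\section{The class of a toric action}
\label{sec.class}

Let $G\subset \Aut(T)$ be finite and $A\subseteq G$ abelian. A \emph{frame} of $A$ is a sequence of characters $\uchi=(\chi_1,\dots,\chi_s)$, $s\ge 0$, of orders $m_1,\dots,m_s$, such that
\[ S(A)=\{\pm\chi_1,\dots,\pm\chi_s\} \]
and one of the following holds:
\begin{itemize}
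\item[(a)] all $m_i$ lie in $\{2,4,6\}$, and the sum of the groups $\langle \chi_i\rangle$ is direct;
\item[(b)] $s=1$ and $m_1=3$.
\end{itemize}
We put
\[ \beta(\uchi):=\big(\chi_1,\ \chi_2-\chi_1,\ \dots,\ \chi_s-\chi_{s-1},\ (-2\chi_i)_{m_i>2}\big). \]

For a smooth cone $\sigma$ and a subgroup $\Gamma\subseteq G$ fixing $\sigma$ pointwise, define
\[ \rC(\sigma,\Gamma):=\sum_{[A,\uchi,F]}\Big(A,\ Y\actsfromleft k(F\times P_A),\ \big((\lambda_\rho)_{\rho\subseteq\sigma},\ \beta(\uchi)\big)\Big)\in \Burn_n(G). \]
The sum is over $\Gamma$-orbits of triples, where
\begin{itemize}
\item $A\subseteq \Gamma$ is abelian, with frame $\uchi$, and $F$ is a component of $O_\sigma^A$;
\item $Y$, the stabilizer of $F$ in $Z_\Gamma(A)$ modulo $A$, acts faithfully on $F\times P_A$;
\item for every ray $\rho$ of $\sigma$, the character $\lambda_\rho$ is nontrivial on $A\cap G_T$.
\end{itemize}

\begin{theo}
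\label{thm.main}
Let $G\subset \Aut(T)$ be a finite group and $X$ a smooth projective $G$-equivariant model of $T$.
\begin{itemize}
\item[(1)] For every complete adapted fan $\Sigma$,
\[ [X\actsfromright G]=\sum_{[\sigma]\in \Sigma/G}\rC(\sigma,G_\sigma). \]
If $\Sigma$ is adapted but not complete, the sum equals $[X_\Sigma\actsfromright G]^{\naive}$.
\item[(2)] If $G_T=1$, then
\[ [X\actsfromright G]=\sum_{[A,\uchi,F]}\big(A,\ Y\actsfromleft k(F\times P_A),\ \beta(\uchi)\big), \]
summed over $G$-orbits of triples, where $A\subseteq G$ is abelian with frame $\uchi$ and $F$ is a component of $T^A$. A triple of type \emph{(b)} is omitted if $F$ is fixed pointwise by an element of $G$ acting as $-1$ on $V_{\chi_1}\oplus V_{-\chi_1}$.
\end{itemize}
\end{theo}

\begin{proof}
We apply Theorem~\ref{thm.flags} to $X_\Sigma$ and the $G$-orbits of its boundary divisors. By \S\ref{sect.fixed}, a flag consists of a cone $\sigma$, an abelian group $A\subseteq G_\sigma$, a component $F$ of $O_\sigma^A$ such that $Y$ acts faithfully on $P_F=F\times P_A$, and an ordering of $S:=S(A)$. Fix $\sigma$, $A$, and $F$.

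\medskip
\noindent
\emph{Step 1. Grouping the orderings.}
The group $(\Z/|A|)^\times$ acts on $S$. A \emph{selection} is an ordered system $(\chi_1,\dots,\chi_s)$ of representatives of its orbits. An ordering of $S$ determines a selection: list the first element of each orbit, in order of appearance. An element of $G$ that preserves $A$ and a selection fixes $S$ pointwise. So the sum over orbits of flags is a sum over orbits of selections, where each selection contributes the symbols of all orderings that determine it.

Fix a selection. Let $\cT_0$ be the tree with vertex set $S\cup\{0\}$ and root $\chi_0:=0$, in which $\chi_i$ is a child of $\chi_{i-1}$, and the other elements of the orbit of $\chi_i$ are children of $\chi_i$. The orderings in question are the linear extensions of the partial order of $\cT_0$.

For any tree $\cT$ on these vertices with root $0$, let $[\cT]$ be the symbol whose weights are the $\lambda_\rho$ and the differences $\psi-\mathrm{parent}(\psi)$, for $\psi\in S$. If $\cT$ is a path, this is the symbol of a flag. We claim: \emph{if the partial order of $\cT$ extends that of $\cT_0$, then $[\cT]$ is the sum of the symbols of the linear extensions of $\cT$.}

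We use descending induction on the number of comparable pairs. If $\cT$ is not a path, it has two vertices $\psi\ne\psi'$ with the same parent. Let $\cT'$ be obtained by making $\psi'$ a child of $\psi$, and $\cT''$ by making $\psi$ a child of $\psi'$. Each linear extension of $\cT$ extends exactly one of these two trees. Relation \textbf{(B)}, for the edges ending in $\psi$ and $\psi'$, reads
\[ [\cT]=[\cT']+[\cT'']+[\gamma]_{\psi-\psi'}, \]
where $\gamma$ is the list of weights of $\cT$ with one of these two edges omitted.

It remains to see that the last term vanishes. Say $\psi$ is in the orbit of $\chi_i$ and $\psi'$ is in the orbit of $\chi_j$, with $i\le j$. Choose a unit $u$ with $u\psi=\chi_i$. Then $u\psi'$ is a proper descendant of $\chi_i$ in $\cT_0$, hence in $\cT$. The weights on the path from $\chi_i$ to $u\psi'$ add up to $u(\psi'-\psi)$. This path uses at most one of our two edges, and their weights agree on $\ker(\psi-\psi')$. So $[\gamma]_{\psi-\psi'}=0$ by \textbf{(V)}, which proves the claim.

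Thus the selection contributes $[\cT_0]$. If $m_i$ is the order of $\chi_i$, its weights are
\[ \lambda_\rho,\qquad \chi_i-\chi_{i-1},\qquad (u-1)\chi_i\quad\text{for }1\ne u\in (\Z/m_i)^\times. \]

\medskip
\noindent
\emph{Step 2. We have $[\cT_0]=0$ unless all $m_i\in\{2,3,4,6\}$.}
Put $m:=m_i$ and $\chi:=\chi_i$. Suppose there is $d\in \Z/m$ with $2d\ne 0$, such that $1+d$ and $1-d$ are units. Then $d\chi$ and $-d\chi$ are distinct weights, so $[\cT_0]=0$. If $8\mid m$ we take $d=m/4$, and if $9\mid m$ we take $d=m/3$. If a prime $p\ge 5$ divides $m$, we take $d$ equal to $2$ in the $p$-primary component and to $0$ in the others. This leaves the divisors of $12$. For $m=12$ we have the weights $4\chi$, $6\chi$, $10\chi$. By Lemma~\ref{lem.shear}(ii), $[\cT_0]=[4\chi,6\chi,\dots]_0$, which vanishes by Lemma~\ref{lem.shear}(iii), since $2\cdot 6\chi=0$.

\medskip
\noindent
\emph{Step 3. The remaining conditions.}
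Now the orbits in $S$ are the sets $\{\pm\chi_i\}$, and the weights of $[\cT_0]$ are the $\lambda_\rho$ and $\beta(\uchi)$. Recall that $\lambda_\rho$ is trivial on $A\cap G_T$ if and only if $\lambda_\rho\in\langle \chi_1,\dots,\chi_s\rangle$. To prove (1), we must show that $[\cT_0]=0$ if this happens for some $\rho$, or if $\uchi$ is not a frame.

For $s=0$ this is clear. For $s\ge 2$ it is Lemma~\ref{lem.dependent}, applied with each $m_i=3$ replaced by $6$. Let $s=1$, so that $\chi:=\chi_1$ is a frame, and suppose that $0\ne\lambda_\rho\in\langle\chi\rangle$. If $m_1\le 4$, every nonzero element of $\langle\chi\rangle$ is the sum of a subsequence of $\beta(\chi)$, and \textbf{(V)} applies. If $m_1=6$, then $\beta(\chi)=(\chi,4\chi)$, and \textbf{(V)} applies unless $\lambda_\rho$ is $3\chi$ or $4\chi$. In these two cases Lemma~\ref{lem.shear}(ii) gives
\[ [\cT_0]=[\chi,3\chi,\dots]_0,\qquad\text{respectively}\qquad [\cT_0]=[\chi,4\chi,\dots]_0. \]
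Both vanish by Lemma~\ref{lem.shear}(iii), as $2\cdot 3\chi=0$ and $2\chi+4\chi=0$. This proves (1).

\medskip
\noindent
\emph{Step 4. Proof of \emph{(2)}.}
If $G_T=1$, then $\rC(\sigma,G_\sigma)$ is an empty sum for $\sigma\ne 0$. It remains to make the faithfulness condition explicit. Suppose that $g\in Z_G(A)$ acts trivially on $F\times P_A$. Then $g$ is trivial on $V^A$. The space $V_{\chi_i}$ is defined over $\Q(\mu_{m_i})$, so $g$ acts on it by a root of unity in this field, and on the conjugate space $V_{-\chi_i}$ by its inverse. In case (a) this root of unity lies in $\mu_{m_i}$, and $A$ maps onto $\prod_i\mu_{m_i}$. So $g$ acts on $N$ like an element of $A$, whence $g\in A$. In case (b) the root of unity lies in $\mu_6=\pm\mu_3$, which gives the stated exception.
\end{proof}

\begin{coro}
\label{cor.vanish}
Suppose that $G_T=1$. If $N^G\ne 0$, or if $|G|$ is odd, then
\[ [X\actsfromright G]=(\triv,G\actsfromleft k(X),()). \]
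\end{coro}

\begin{proof}
If $N^G\ne 0$, Lemma~\ref{lem.split} lets us replace $T$ by $T'\times\G_m$. Each term with $A\ne\triv$ then has the form $[\beta(\uchi)]_0$, with $s\ge 1$. It vanishes by Lemma~\ref{lem.shear}(iii), since $2\chi_1=0$ or $-2\chi_1$ is a weight.

If $|G|$ is odd, the frames with $s\ge 1$ are of type (b), and $(A,\chi,F)$ is not conjugate to $(A,-\chi,F)$. These two triples contribute $[\chi,\chi]+[-\chi,-\chi]$, which equals $[\chi,-\chi]=0$ by \textbf{(B)}.
\end{proof}

\begin{rema}
By \cite[Rem.~4.2]{KT-toric}, the symbols with nontrivial stabilizer disappear after multiplying $X$ by $\bP^d$, for some $d$. Corollary~\ref{cor.vanish} shows that $d=1$ suffices for every toric action without translations.

In the presence of translations the boundary terms cannot be dropped. The group $\mu_m$, $m\ge 2$, acts freely on $\G_m$, but its two fixed points on $\bP^1$ contribute nontrivially to $\Burn_1(\mu_m)$.
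\end{rema}

Up to torsion, the invariant fan can be avoided for all $G$. For each subgroup $\Gamma\subseteq G$ choose a basis of $N^\Gamma$. Let $\Omega_\Gamma$ be the fan formed by the coordinate orthants in $N^\Gamma_\R$ and their faces. Let $\mu(\cdot,\cdot)$ be the M\"obius function of the lattice of subgroups of $G$.

\begin{prop}
\label{prop.nofan}
For every finite $G\subset\Aut(T)$,
\[ |G|\cdot [X\actsfromright G]=\sum_{\Gamma'\subseteq\Gamma\subseteq G}\mu(\Gamma',\Gamma)\,|\Gamma'|\sum_{\sigma\in \Omega_\Gamma}\rC(\sigma,\Gamma'). \]
\end{prop}

\begin{proof}
Let $\Sigma$ be complete and adapted. By Theorem~\ref{thm.main} and M\"obius inversion,
\[ |G|\cdot[X\actsfromright G]=\sum_{\sigma\in\Sigma}|G_\sigma|\,\rC(\sigma,G_\sigma)=\sum_{\Gamma'\subseteq \Gamma\subseteq G}\mu(\Gamma',\Gamma)\,|\Gamma'|\sum_{\sigma\in\Sigma_\Gamma}\rC(\sigma,\Gamma'), \]
where $\Sigma_\Gamma:=\{\sigma\in\Sigma\mid \Gamma\subseteq G_\sigma\}$. The fans $\Sigma_\Gamma$ and $\Omega_\Gamma$ both have support $N^\Gamma_\R$, which $\Gamma'$ fixes pointwise. They have a common smooth refinement that is projective over both, so their toric varieties have the same naive class for $\Gamma'$. By Theorem~\ref{thm.main}(1), applied to $\Gamma'$, we may therefore replace $\Sigma_\Gamma$ by $\Omega_\Gamma$.
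\end{proof}

\section{Dimension 2}
\label{sec.dim2}

Let $G_2:=C_2\times\fS_3$ act on $T_2:=\{t_1t_2t_3=1\}\subset\G_m^3$, with the central involution $c$ acting by inversion and $\fS_3$ by permutations. This action is not linearizable \cite{isk}. All other finite subgroups of $\GL_2(\Z)$, up to conjugacy, act linearizably \cite[\S9]{LPR}, \cite[\S6]{KT-toric}.

We evaluate Theorem~\ref{thm.main}(2). Let $\tau$ be a transposition, and let $\chi$, $\chi'$ be the two characters of $\langle c,\tau\rangle$ in $V$. Apart from the trivial group, we have:
\[
\begin{array}{c|c|l}
A&T_2^A&\text{contribution}\\ \hline
\langle c\rangle&4\text{ points}&(A,\fS_3\actsfromleft k(\bP^1),(1))+(A,\fS_2\actsfromleft k(\bP^1),(1))\\
\langle \tau\rangle&\G_m&(A,C_2\actsfromleft k(\bP^1),(1))\\
\langle c\tau\rangle&\G_m&(A,C_2\actsfromleft k(\bP^1),(1))\\
\langle c,\tau\rangle&2\text{ points}&2[\chi,\chi+\chi']+2[\chi',\chi+\chi']\\
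C_3&3\text{ points}&[1,1]\\
C_6&1\text{ point}&[1,4]
\end{array}
\]
In the last three rows $K=k$. For $C_3$ the identity of $T_2$ is omitted, since $c$ fixes it, and the four remaining pairs of a frame and a point form one orbit. This recovers \cite[Prop.~6.1]{KT-toric} term by term; there it is obtained by blowing up $36$ points on a toric surface with $12$ boundary divisors.

\begin{lemm}
\label{lem.notruled}
The surface $T_2$ is not $G_2$-birational to $\bP(\cE)$, for any $G_2$-vector bundle $\cE$ over a point or over a smooth projective curve.
\end{lemm}

\begin{proof}
The symbol $(\langle c\rangle,\fS_3\actsfromleft k(\bP^1),(1))$ is incompressible \cite[Prop.~3.6]{KT-vector}, and for $T_2$ its coefficient is $1$. By Theorem~\ref{thm.flags}, its coefficient for a smooth projective surface is the number of $G_2$-invariant components $F$ of the fixed locus of $c$ such that $P_F$ is a rational curve with faithful $\fS_3$-action. We check that this number is even for a rational $\bP(\cE)$ with faithful action.

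If the base is a point, then $c$ fixes a point and a line, both invariant and with the same $P_F$. If the base is a curve on which $c$ acts trivially, then $c$ fixes two invariant sections, both isomorphic to the base.

Otherwise, an invariant component of the fixed locus lies over a $G_2$-fixed point of the base $\bP^1$. If there is such a point, then $G_2$ acts on the base through a group of order $2$, with two fixed points. The subgroup $C_3$ then acts nontrivially on every fiber. So the fibers of $\cE$ at the two fixed points are irreducible representations of $G_2$, on which $c$ is a scalar, and the number is $2$.
\end{proof}

The next statement answers a question in \cite[Rem.~9.13]{LPR}. As far as we know, it is due to B\"ohning, von Bothmer, and Tschinkel \cite{BBT}; we include a proof.

\begin{lemm}
\label{lem.timesP1}
For every finite $\Gamma\subset\GL_2(\Z)$, the action on $\G_m^2\times\bP^1$, trivial on the second factor, is linearizable.
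\end{lemm}

\begin{proof}
If $\G_m^2\sim_\Gamma\bP(W)$, then $\G_m^2\times\bP^1\sim_\Gamma W$ by the no-name lemma. It remains to treat $G_2$. Up to an automorphism of $G_2$ we may replace $T_2$ by $\G_m^3/\G_m$. Let $W:=\{x\in k^3\mid \sum x_i=0\}$, and let $c$ exchange the summands of $W\oplus W$. The map
\[ \bP(W)\times\bP(W)\dashrightarrow \G_m^3/\G_m,\qquad (x,y)\mapsto (x_1/y_1:x_2/y_2:x_3/y_3), \]
is equivariant and birational. Now $\bP(W\oplus W)$ is birational to the projectivization of the $G_2$-bundle $\cO(-1,0)\oplus\cO(0,-1)$ on $\bP(W)\times\bP(W)$, and the no-name lemma applies.
\end{proof}

\section{Dimension 3}
\label{sec.dim3}

There are four maximal finite subgroups of $\GL_3(\Z)$, up to conjugacy. One is $G_2\times\langle h\rangle$, acting on $T_2\times\G_m$, where $h$ inverts the last coordinate. The other three are given by the group $B\cong\fS_4\times C_2$ of signed permutation matrices, acting on the character lattices
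\[ \Z^3,\qquad L:=\{x\in\Z^3\mid x_1+x_2+x_3\equiv 0\},\qquad L':=\{x\in\Z^3\mid x_1\equiv x_2\equiv x_3\}, \]
with congruences modulo $2$. We need the following subgroups of $B$:
\begin{itemize}
\item $B_0\cong\fS_4$, the matrices with an even number of minus signs;
\item $B_2$, the $2$-Sylow subgroup preserving the third axis;
\item $\fK$, the Klein group of diagonal rotations, and $\fK'$, the other Klein group of rotations in $B_2$;
\item $C$, the cyclic group of rotations of order $4$ in $B_2$.
\end{itemize}
The map $x\mapsto(x_1+x_2,x_1-x_2,x_3)$ sends $L$ onto $L'$, normalizes $B_2$, and exchanges $\fK$ and $\fK'$.

By \cite{kun} and \cite[Thm.~1.1]{TZ}, a finite subgroup of $\GL_3(\Z)$ acts stably linearizably if and only if it contains no conjugate of
\begin{equation}
\label{eqn.bad}
(L',\fK)\cong(L,\fK'),\qquad (L,\pm\fK),\qquad (L,\pm C).
\end{equation}
This excludes $15$ of the $73$ conjugacy classes.

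\begin{theo}
\label{thm.dim3}
The action of a finite group $G\subset\GL_3(\Z)$ on $T=\G_m^3$ is linearizable if and only if $G$ contains no conjugate of a group in \eqref{eqn.bad} and is not conjugate to $G_2\times\langle h\rangle$. For the latter group, $T\times\bP^1$ is linearizable.
\end{theo}

\begin{proof}
\emph{Subgroups of $G_2\times\langle h\rangle$.}
We identify $\G_m$ birationally with $\A^1$, so that $h$ acts by $-1$. If $h\notin G$, then $G$ acts faithfully on $T_2$. So $T\sim_G T_2\times\bP^1$ by the no-name lemma, and Lemma~\ref{lem.timesP1} applies.

Let $G=\Gamma\times\langle h\rangle$. For a generically free $\Gamma$-action on $\bP(W)$, a rational trivialization of $\cO(-1)$ gives $\bP(W)\times\A^1\sim_G W$, with $h$ acting by $-1$. Hence $T$ is linearizable if $\Gamma\ne G_2$. If $\Gamma=G_2$, then $T\times\bP^1$ is linearizable, by Lemma~\ref{lem.timesP1}.

Let $G=G_2\times\langle h\rangle$. By Theorem~\ref{thm.main}, the terms with stabilizer $\langle h\rangle$ add up to $2\fs$, where
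\[ \fs:=(\langle h\rangle,\ G_2\actsfromleft k(T_2),\ (1)). \]
If $\fs$ were the last term of a relation \textbf{(B)}, then $T_2$ would be $G_2$-birational to a line bundle over a curve. So $\fs$ is incompressible, by Lemma~\ref{lem.notruled}. By Corollary~\ref{cor.linear}, the terms with stabilizer $\langle h\rangle$ for a linear action on $\bP(W)=\bP^3$ have function field that of $\bP(W_+)\times\bP(W_-)$, where $W_\pm$ are the eigenspaces of $h$. By Lemma~\ref{lem.notruled} they differ from $\fs$. So the action on $T$ is not linearizable.

\medskip
\noindent
\emph{Subgroups of $B$.}
The action is linearizable in each of the following cases:
\begin{itemize}
\item[(i)] $M$ has a basis that $G$ permutes up to sign: use the coordinates $(t_i-1)/(t_i+1)$.
\item[(ii)] $M=L$ and $G\subseteq B_0$: then $T=\G_m^4/\G_m\subset\bP^3$, with the permutation action.
\item[(iii)] $M^G\ne 0$: use Lemmas~\ref{lem.split} and \ref{lem.timesP1}.
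\end{itemize}
Let $M$ be $L$ or $L'$, and suppose that $G$ contains no conjugate of a group in \eqref{eqn.bad}. We show that one of these cases occurs.

Suppose that $G\supseteq\fK$. Then $M=L$. If $G\not\subseteq B_0$, then after conjugation $G$ contains an element of $B_2\setminus B_0$, which is the union of $-\fK$ and $\fK\fK'\setminus\fK$. So $G$ contains $\pm\fK$ or $\fK'$, which is excluded. Thus (ii) holds.

Suppose that $G\not\supseteq\fK$ and $3$ divides $|G|$. The image of $G$ in $B/{\pm1}\cong\fS_4$ does not contain $\fA_4$, for otherwise $[G,G]\supseteq\fK$. So $G$ is conjugate to a subgroup of $\pm\fS_3$. This group permutes, up to sign, the basis $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ of $L$ and the basis $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ of $L'$. Thus (i) holds.

Finally, let $G$ be a $2$-group. We may assume that $G\subseteq B_2$ and $M=L$, and that $G$ contains neither $\fK$ nor $\fK'$. Then the group $R$ of rotations in $G$ is cyclic. If $-1\in G$, then $G=\pm R$ with $R\ne C$, so $|R|\le 2$. A lattice with an involution has a basis that is permuted up to sign, so (i) holds.

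Assume that $-1\notin G$ and that (iii) fails. Then $R\ne 1$, and some $g\in G\setminus R$ reverses the axis of $R$. As $\det g=-1$, it acts on the orthogonal plane by a rotation. This rotation has order $4$, since $R$ contains the half-turn and $-1\notin G$. So $-g$ generates $C$, and $-g\notin R$. It follows that $G=\langle g\rangle\subseteq B_0$, and (ii) holds.
\end{proof}

\end{document}
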